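\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}

\begin{document}
\title{A short proof of Liechti's theorem on minimal Penner dilatations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liechti found the smallest dilatation that Penner's construction produces on each orientable closed surface.
We give a short elementary proof of his theorem, by bounding the dilatation in terms of the number of intersection points of the curves.
The proof also covers surfaces with one or two punctures.
\end{abstract}
\maketitle

\section{Introduction}
In Thurston's classification of mapping classes~\cite{Th}, the \emph{pseudo-Anosov} ones are those with a representative that preserves two transverse measured foliations and scales their measures by $\lambda$ and $\lambda^{-1}$, for some $\lambda>1$ called the \emph{dilatation}. On the torus, we use this term for Anosov classes.

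Penner described a large supply of pseudo-Anosov mapping classes as products of Dehn twists~\cite{Pe}.
Leininger proved that their dilatations are at least $\sqrt5$, see~\cite{Le}, and Liechti obtained the exact minimum in every genus.
The purpose of this article is to give a simpler proof of Liechti's result.

\begin{thm}[Liechti~\cite{Li}]
\label{main}
Let $\Sigma_g$ be the orientable closed surface of genus $g\ge1$. The smallest dilatation of a mapping class of $\Sigma_g$ obtained by Penner's construction is
$$\lambda_g=2-c+\sqrt{3-4c+c^2},\qquad\text{where } c=\cos\left(\frac{2g-1}{2g+1}\pi\right).$$
It is attained by the Coxeter mapping class of the alternating-sign Coxeter graph $(A_{2g},\pm)$.
\end{thm}

We measure dilatations by the strictly increasing function $\tau(\lambda)=\lambda^{1/2}-\lambda^{-1/2}$.
The number $\lambda_g$ is the larger solution of $\lambda+\lambda^{-1}=4-2c$. Hence $\tau(\lambda_g)^2=2-2c=2+2\cos\frac{2\pi}{2g+1}$, that is,
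\begin{equation}
\label{value}
\tau(\lambda_g)=2\cos\frac{\pi}{2g+1}.
\end{equation}

The proof in~\cite{Li} works by elimination. Double intersections, $4$-cycles and the affine Dynkin diagrams of types $D$ and $E$ are excluded with the help of Coxeter transformations. The surviving intersection graphs are listed, the surfaces they can fill are studied family by family, and four exceptional graphs are settled numerically.
We replace these steps by one estimate, valid for every intersection pattern and every order of twisting: if the curves have $e$ intersection points, then
$$\tau(\lambda)\ge2\cos\frac{\pi}{e+2}.$$
As it takes at least $2g-1$ intersection points to fill $\Sigma_g$, the lower bound follows.
Besides Penner's description of the dilatation, we use only two basic facts on non-negative matrices. All three are stated in Section~\ref{penner}.

\begin{remark}
The closest earlier result is a lemma of Liechti and Strenner~\cite[Lemma~4.1]{LiSt}. It amounts to our Proposition~\ref{weights} for trees, possibly with multiple edges, contained in the intersection graph, and its proof uses Steinberg's conjugacy theorem and Thurston's construction.
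We argue directly and allow cycles, so that every intersection point is counted.
The principle behind Proposition~\ref{weights}, that the bipartite order is the best one, has precedents in the work of Varga on successive overrelaxation~\cite{Va} and of McMullen on Coxeter groups~\cite{Mc}. Symmetrising a non-negative matrix by geometric means is also a known device, see Schwenk~\cite{Sch}.
Finally, the graph theory in Proposition~\ref{edges} is classical: the spectral radius of a graph is at least its average degree, and among trees of a given size it is smallest for the path~\cite{CoSi,LoPe}. We prove what we need of this in a few lines.
\end{remark}

\subsection{Penner's construction}
\label{penner}
Let $\alpha$ and $\beta$ be \emph{multicurves} on an oriented surface of finite type: each is a disjoint union of essential, pairwise non-parallel simple closed curves.
Assume that they intersect minimally and that they \emph{fill}, meaning that every complementary region of $\alpha\cup\beta$ is a disc with at most one puncture.
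Denote the components of $\alpha$ and $\beta$, taken together, by $\gamma_1,\dots,\gamma_n$.
The \emph{intersection graph} $\Gamma$ has vertices $1,\dots,n$ and, for $i\ne j$, one edge $ij$ for each point of $\gamma_i\cap\gamma_j$.
We write $a_{ij}$ for the number of edges between $i$ and $j$, so $a_{ii}=0$.
Let $M_i$ be the non-negative matrix that changes only the $i$-th coordinate of a vector $u\in\R^n$, by the rule
$$u_i\longmapsto u_i+\sum_j a_{ij}u_j.$$

Let $\phi$ be a product of positive Dehn twists along components of $\alpha$ and negative Dehn twists along components of $\beta$, in which every $\gamma_i$ occurs. Replacing each twist along $\gamma_i$ by $M_i$ gives a matrix product $M_\phi$.
Penner's theorem states that $\phi$ is pseudo-Anosov and that its dilatation is the spectral radius of $M_\phi$, see~\cite{Pe} or~\cite[Theorem~2.1]{LiSt}.

From Perron--Frobenius theory, we need that the spectral radius of a non-negative matrix is an eigenvalue with a non-negative eigenvector, and that an eigenvalue with a strictly positive eigenvector equals the spectral radius~\cite[Chapter~8]{HoJo}.

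\subsection{Outline}
In Section~\ref{example}, we obtain the dilatation of the minimising examples by writing down an eigenvector.
Section~\ref{bounds} contains the estimate announced above.
In Section~\ref{filling}, we count intersection points and deduce Theorem~\ref{main}.
Section~\ref{punctures} records what the same argument gives in the presence of punctures.

\section{The Coxeter mapping class of a path}
\label{example}

Plumb $2g$ oriented annuli in a row, so that consecutive core curves $\gamma_k$ and $\gamma_{k+1}$ cross once and all other pairs are disjoint.
The resulting surface has Euler characteristic $1-2g$. If its genus is $h$, it therefore has $1+2(g-h)$ boundary components, and so $h\le g$.
On the other hand, the algebraic intersection matrix of the cores is skew-symmetric and tridiagonal with entries $\pm1$ next to the diagonal, so it has determinant one. Thus the cores are independent in homology and $h=g$.
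Capping the single boundary component with a disc, we obtain $\Sigma_g$, filled by the multicurves
$$\alpha=\gamma_1\cup\gamma_3\cup\cdots\qquad\text{and}\qquad\beta=\gamma_2\cup\gamma_4\cup\cdots.$$
They intersect minimally, since no two curves meet twice, and their intersection graph is the path $A_{2g}$.

Whenever the intersection graph is the path $A_n$ with vertices $1,\dots,n$ in this order, the \emph{Coxeter mapping class} of $(A_n,\pm)$ is obtained by twisting negatively once along each even curve and then positively once along each odd curve~\cite{HiLi,Li}.
Its dilatation is well known~\cite{Th,HiLi,Li}. To compute it directly, put
$$\theta=\frac{\pi}{n+1}\qquad\text{and}\qquad s_k=\sin k\theta.$$
The numbers $s_1,\dots,s_n$ are positive, and
\begin{equation}
\label{sine}
s_0=s_{n+1}=0,\qquad s_{k-1}+s_{k+1}=2s_k\cos\theta.
\end{equation}

\begin{prop}
\label{path}
For $n\ge2$, the dilatation $\lambda$ of the Coxeter mapping class $\phi$ of $(A_n,\pm)$ satisfies $\tau(\lambda)=2\cos\frac{\pi}{n+1}$.
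\end{prop}

\begin{proof}
Define $t>1$ by $t-t^{-1}=2\cos\theta$, so that $1+2t\cos\theta=t^2$.
Let $v_k=s_k$ for even $k$ and $v_k=ts_k$ for odd $k$.
By~(\ref{sine}), applying the matrices $M_k$ with $k$ even to $v$ turns each even coordinate into $s_k+2ts_k\cos\theta=t^2v_k$.
The matrices with $k$ odd then turn each odd coordinate into $ts_k+2t^2s_k\cos\theta=t^2v_k$.
Thus $M_\phi v=t^2v$, and since $v$ is positive, $\lambda=t^2$.
\end{proof}

\section{Two lower bounds for the dilatation}
\label{bounds}

In this section, $\phi$ is any mapping class obtained by Penner's construction and $\lambda$ is its dilatation. We assume that the intersection graph $\Gamma$ is connected and has at least one edge, which we check in Lemma~\ref{euler}. Sums over edges are taken with multiplicity.

\begin{prop}
\label{weights}
For all real weights $x_1,\dots,x_n$ on the vertices of $\Gamma$,
$$\tau(\lambda)\sum_{i=1}^n x_i^2\ \ge\ 2\sum_{\mathrm{edges}\ ij}x_ix_j.$$
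\end{prop}

\begin{proof}
Choose a non-negative vector $v\ne0$ with $M_\phi v=\lambda v$, and apply the factors of $M_\phi$ to $v$ one at a time.
No coordinate ever decreases, and the $i$-th coordinate goes from $v_i$ to $\lambda v_i$.
Number the curves in the order in which their matrices are applied for the last time.
Just before the last application of $M_i$, each coordinate $j<i$ has reached its final value $\lambda v_j$, and each coordinate $j\ge i$ is at least $v_j$. Just after it, the $i$-th coordinate equals $\lambda v_i$. Hence
\begin{equation}
\label{last}
(\lambda-1)v_i\ \ge\ \lambda\sum_{j<i}a_{ij}v_j+\sum_{j>i}a_{ij}v_j.
\end{equation}
In particular, if $v$ vanishes at a vertex, then it vanishes at all its neighbours. Since $\Gamma$ is connected, all $v_i$ are positive.

Multiply~(\ref{last}) by $x_i^2/v_i$ and sum over $i$. Every edge contributes two terms, exactly one of which carries the factor $\lambda$. By the inequality of arithmetic and geometric means,
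$$(\lambda-1)\sum_i x_i^2\ \ge\ \sum_{j<i}a_{ij}\left(\lambda x_i^2\frac{v_j}{v_i}+x_j^2\frac{v_i}{v_j}\right)\ \ge\ 2\sqrt\lambda\sum_{j<i}a_{ij}x_ix_j.$$
Dividing by $\sqrt\lambda$ finishes the proof.
\end{proof}

\begin{prop}
\label{edges}
If $\Gamma$ has $e$ edges, then $\tau(\lambda)\ge2\cos\frac{\pi}{e+2}$.
\end{prop}

\begin{proof}
If $e\ge n$, then Proposition~\ref{weights} with all weights equal to one gives $\tau(\lambda)\ge2e/n\ge2$.

Otherwise $\Gamma$ is a tree and $n=e+1$. We renumber its vertices from the outside in. For $k=1,2,\dots$, as long as at least three vertices remain, pick two leaves of the remaining tree, number them $k$ and $n+1-k$, and delete them. These leaves are not adjacent, so two edges disappear and a tree is left. The last one or two vertices receive the unused middle numbers.

Give the vertex $k$ the weight $s_k=\sin k\theta$, where $\theta=\frac{\pi}{n+1}=\frac{\pi}{e+2}$.
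An edge deleted in step $k$ has one end of weight $s_k=s_{n+1-k}$. Its other end has a number between $k+1$ and $n-k$, and hence weight at least $s_{k+1}=s_{n-k}$.
So the two edges deleted in step $k$ contribute at least $s_ks_{k+1}+s_{n-k}s_{n+1-k}$ to the sum over edges.
If $n$ is even, one edge is never deleted, and it contributes $s_{n/2}s_{n/2+1}$. Altogether, using~(\ref{sine}),
$$2\sum_{\mathrm{edges}\ ij}s_is_j\ \ge\ 2\sum_{k=1}^{n-1}s_ks_{k+1}=\sum_{k=1}^ns_k(s_{k-1}+s_{k+1})=2\cos\theta\sum_{k=1}^ns_k^2.$$
Proposition~\ref{weights} now gives $\tau(\lambda)\ge2\cos\theta$.
\end{proof}

\section{Intersection points of filling multicurves}
\label{filling}

The genus enters the lower bound only through the usual Euler characteristic count, compare~\cite[Section~4]{Li}.

\begin{lem}
\label{euler}
If two multicurves $\alpha$ and $\beta$ fill $\Sigma_g$, then their intersection graph $\Gamma$ is connected and has $e\ge2g-1$ edges.
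\end{lem}

\begin{proof}
A regular neighbourhood $S$ of $\alpha\cup\beta$ is a union of annuli overlapping in $e$ disjoint squares, so $\chi(S)=-e$.
As the curves fill, $\Sigma_g$ is obtained by capping the $b\ge1$ boundary circles of $S$ with discs.
Capping does not change the number of components, so $S$ is connected, and hence so is $\Gamma$. Moreover, $2-2g=b-e$, which gives $e=2g-2+b\ge2g-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\lambda$ be the dilatation of a mapping class of $\Sigma_g$ obtained by Penner's construction.
Proposition~\ref{edges}, Lemma~\ref{euler} and~(\ref{value}) yield
$$\tau(\lambda)\ \ge\ 2\cos\frac{\pi}{e+2}\ \ge\ 2\cos\frac{\pi}{2g+1}=\tau(\lambda_g),$$
so $\lambda\ge\lambda_g$.
By Proposition~\ref{path} with $n=2g$, equality holds for the Coxeter mapping class of $(A_{2g},\pm)$, which we constructed on $\Sigma_g$ in Section~\ref{example}. \qed

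\section{Surfaces with one or two punctures}
\label{punctures}

For $g,p\ge1$, write $\lambda_{g,p}$ for the smallest dilatation in Penner's construction on the orientable surface of genus $g$ with $p$ punctures.
Each complementary region contains at most one puncture, so the count in Lemma~\ref{euler} holds with $b\ge p$. Proposition~\ref{edges} then gives
$$\tau(\lambda_{g,p})\ge2\cos\frac{\pi}{2g+p}.$$

\begin{remark}
This bound is sharp for $p=1$ and $p=2$.
For $p=1$, a case already noted in~\cite{Li}, puncture the capping disc in Section~\ref{example}.
For $p=2$, plumb $2g+1$ annuli in a row. The resulting surface has Euler characteristic $-2g$ and genus at least $g$, hence genus $g$ and two boundary components. Cap both with once-punctured discs. The cores form a basis of the first homology, so no two are parallel, and Proposition~\ref{path} applies with $n=2g+1$.
In particular, $\lambda_{g,2}$ increases to $3+2\sqrt2$ as $g\to\infty$. This answers the case $p=2$ of the question at the end of~\cite{Li}, in the way anticipated there.
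\end{remark}

\end{document}
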